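\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\mathbf p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Sums of two squares among cubic values]{Sums of two squares among the values of a cubic polynomial}
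\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an irreducible monic cubic polynomial is a sum of two squares at $\gg X^{3/7-o(1)}$ integers up to $X$, provided its coefficients avoid $16$ of the $512$ residue classes modulo $8$. This includes $x^3+h$ for every non-cube $h$. Iyer had obtained the exponent $1/3$ for a smaller family of cubics, all of negative discriminant. The cubics we exclude are exactly those which no polynomial substitution turns into a sum of two squares. We also obtain the exponent $1/2$ under further local conditions, and answer a question of Iyer in the negative by showing that $x^3-2$ admits no quadratic substitution. The main step is a count of integer matrices of large prime determinant, carried out on a modular curve.
\end{abstract}

\keywords{Sums of two squares, cubic polynomials, Ch\^atelet surface, determinant equation, spectral gap}
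\subjclass[2020]{11D25, 11D45, 11E25, 11F72}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\p(x)=x^3+a_2x^2+a_1x+a_0\in\Z[x]$ is irreducible, $\square_2$ is the set of sums of two integer squares, and
\[
B_{\p}(X)=\{n\in\Z:\ n\le X,\ \p(n)\in\square_2\}.
\]
We call $\p$ \emph{exceptional} if there is an integer $c$ for which, coefficient by coefficient,
\[
\p(x+c)\equiv x^3+3x+2\quad\text{or}\quad \p(x+c)\equiv x^3-x-2 \pmod 8 .
\]
One monic cubic in $32$ is exceptional. Our main result is the following.

\begin{thm}\label{main}
If $\p$ is not exceptional, then
\[
\#B_{\p}(X)\gg X^{3/7-o(1)}.
\]
\end{thm}

Iyer \cite[Theorem 1.1]{Iyer} proved that $\#B_{\p}(X)\gg X^{1/3-o(1)}$ when $\p$ has negative discriminant and its coefficients lie in certain classes modulo $4$, of total density $17/64$. This settled Grechuk's question \cite{Grechuk} of whether $n^3-2$ is infinitely often a sum of two squares. The number $a_2^2-a_1$ is even for all of Iyer's polynomials and odd for all exceptional ones. So Theorem \ref{main} raises the exponent in every case of his theorem. It also raises the density to $31/32$ and needs no condition on the discriminant.

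A \emph{substitution} for $\p$ is a non-constant integer-valued polynomial $R\in\Q[t]$ such that $\p(R(t))$ is a sum of two squares in $\Q[t]$. Let $\theta$ be a root of $\p$. The next result explains the hypothesis of Theorem \ref{main}.

\begin{thm}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item The polynomial $\p$ is not exceptional.
\item There is a substitution for $\p$.
\item For some $n\in\Z$ and $m\in\square_2\setminus\{0\}$, the number $m(n-\theta)$ is a sum of two squares in $\Z[\theta]$.
\end{enumerate}
\end{thm}

It was suggested in \cite[Section 6]{Iyer} that representations as in (3), with $m$ a power of $2$, might handle all monic cubics of negative discriminant. The example $x^3+3x+2$ shows that they cannot.

A quadratic substitution gives $\#B_{\p}(X)\gg X^{1/2}$, and \cite[Question 1.2]{Iyer} asks whether one always exists. The tangent construction of Grechuk and Agbanwa \cite{GA} yields one from a suitable integer base point, which they find by searching. We give local conditions under which such a base point exists, and local obstructions to every quadratic substitution. Let
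\[
\cS=\{2^ju:\ j\in\Z,\ u\in1+4\Z_2\}
\]
be the group of non-zero sums of two squares in $\Q_2$. For a prime $\ell$, we call $n\in\Z_\ell$ \emph{$\ell$-admissible} if $\p(n)\ne0$ and $n-\theta$ is a sum of two squares in $K_\ell=\Q(\theta)\otimes\Q_\ell$.

\begin{thm}\label{quadratic}
If $\p$ has a quadratic substitution, then $\p\not\equiv x^3-x\pmod3$ and there is an $x_0\in\Z_2$ with
\begin{equation}\label{tangentcond}
\p(x_0)\in\cS,\qquad \ord_2\p(x_0)<2\ord_2\p'(x_0).
\end{equation}
Conversely, if $\p\not\equiv x^3-x\pmod 3$ and \eqref{tangentcond} holds for a $2$-admissible $x_0$, then $\p$ has a quadratic substitution, and $\#B_{\p}(X)\gg X^{1/2}$.
\end{thm}

\begin{cor}\label{pure}
Let $h$ be an integer which is not a cube. If
\[
h\equiv3\pmod4,\qquad h\equiv6\pmod8\qquad\text{or}\qquad h\equiv24\pmod{32},
\]
then $x^3+h$ has no quadratic substitution, and $\#B_{x^3+h}(X)\gg X^{3/7-o(1)}$. Otherwise it has one, and $\#B_{x^3+h}(X)\gg X^{1/2}$.
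\end{cor}

In particular, Iyer's question has a negative answer for $x^3-2$. For $x^3+3$, an obstruction modulo $4$ to the tangent construction at integer base points was noticed in \cite[Section 3]{GA}.

One expects $\#B_{\p}(X)$ to have order $X/\sqrt{\log X}$. Friedlander and Iwaniec \cite{FI} proved lower bounds of this order for quadratic polynomials, and Iwaniec and Munshi \cite{IM} treated cubics at rational arguments. Our bounds fall short of the expected order, and we prove no lower bound for exceptional $\p$.

We now describe the proof of Theorem \ref{main}. Following \cite{Iyer}, we solve
\begin{equation}\label{basic}
u^2+v^2=m(n-\theta),\qquad u,v\in\Z[\theta],\quad n\in\Z,
\end{equation}
for a fixed $m\ge1$. Put $\omega=\theta^2+a_2\theta$. Then $1,\theta,\omega$ is a basis of $\Z[\theta]$, and
\[
\theta^2=\omega-a_2\theta,\qquad\theta\omega=-a_1\theta-a_0,\qquad \omega^2=-a_1\omega-a_0\theta-a_0a_2 .
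\]
Write $(u,v)=w_0+w_1\theta+w_2\omega$ with row vectors $w_j$ of length two. Over any ring, we abbreviate the dot product $w\cdot w$ to $|w|^2$. Then
\begin{equation}\label{expand}
\begin{split}
u^2+v^2={}&|w_0|^2-2a_0\,w_1\cdot w_2-a_0a_2|w_2|^2\\
&+\bigl(2w_0\cdot w_1-a_2|w_1|^2-2a_1\,w_1\cdot w_2-a_0|w_2|^2\bigr)\theta\\
&+\bigl(2w_0\cdot w_2+|w_1|^2-a_1|w_2|^2\bigr)\omega .
\end{split}
\end{equation}
Hence the equation in \eqref{basic} is equivalent to the system
\begin{equation}\label{system}
\begin{split}
2w_0\cdot w_1&=h_1:=a_2|w_1|^2+2a_1\,w_1\cdot w_2+a_0|w_2|^2-m,\\
2w_0\cdot w_2&=h_2:=a_1|w_2|^2-|w_1|^2,\\
mn&=|w_0|^2-2a_0\,w_1\cdot w_2-a_0a_2|w_2|^2 .
\end{split}
\end{equation}
Let $G$ be the matrix with rows $w_1,w_2$. If $\det G\neq0$, the system has a unique solution $w_0=w_0(G)$, $n=n(G)$ over any field of characteristic zero containing the entries of $G$.

Iyer makes this solution integral by taking $\det G=1$. We let $\det G$ be a fixed multiple of a large prime $q$. This divides the size of $n(G)$ by $q^2$ and costs one congruence modulo $q$. Summing over $q$ repays that cost.

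Four lemmas are needed. The first two deal with the local conditions.

\begin{lem}\label{twoadic}
A $2$-admissible element exists if and only if $\p$ is not exceptional.
\end{lem}

Given positive integers $m,M$, a non-singular $2\times2$ integer matrix $H$ and a prime $q$, let $\cG_q$ be the set of $2\times 2$ integer matrices $g$, with rows $g_1,g_2$, such that
\[
\det g=q,\qquad g\equiv\diag(q,1)\pmod M,
\]
and such that, for some integer $\lambda$,
\begin{equation}\label{congr}
g_1\equiv\lambda g_2,\qquad |g_2H|^2\,\p(\lambda)\equiv m\pmod q .
\end{equation}

\begin{lem}\label{integral}
Let $\cL$ be a finite set of primes containing $2$, let $n_\ell$ be $\ell$-admissible for each $\ell\in\cL$, and let $k\ge1$. One can choose a square $m$, a multiple $M$ of $4\prod_{\ell\in\cL}\ell$, a matrix $H$, and an integer $r\equiv1\pmod 4$ coprime to $M$, with the following properties. All prime factors of $mM\det H$ lie in $\cL$, and for every prime $q\equiv r\pmod M$ and every $g\in\cG_q$,
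\[
w_0(gH)\in\Z^2,\qquad n(gH)\in\Z,\qquad n(gH)\equiv n_\ell\pmod{\ell^k}\quad(\ell\in\cL).
\]
\end{lem}

The third lemma is the main one. We write $\|g\|^2$ for the sum of the squares of the entries of $g$. Implied constants may depend on $\p,m,M,H$ and $\eps$, but never on $q$.

\begin{lem}\label{count}
Fix $m$, $H$, $M\ge3$ and $\eps>0$. For every sufficiently large prime $q$, there are $\gg q^{2+\eps}$ matrices $g\in\cG_q$ with $\|g\|^2\ll q^{3+\eps}$.
\end{lem}

The last lemma is a form of \cite[Lemmas 1.3 and 1.4]{Iyer} which holds for either sign of the discriminant.

\begin{lem}\label{collision}
Let $m$ be a non-zero square. If \eqref{basic} holds, then $\p(n)\in\square_2$. For each $n$ with $|n|\le X$, there are $O(X^\eps)$ solutions $(u,v)$ of \eqref{basic} whose coefficients are $O(X)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{twoadic} we may apply Lemma \ref{integral} with $\cL=\{2\}$. Let $Q$ be large, and let $q$ run over the primes in $(Q,2Q]$ with $q\equiv r\pmod M$. Lemma \ref{count} supplies $\gg Q^{3+\eps}/\log Q$ distinct matrices $G=gH$ with $\|G\|^2\ll Q^{3+\eps}$ and $|\det G|\gg Q$. They give distinct solutions of \eqref{basic}, and \eqref{system} shows that
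\[
|w_0(G)|\ll\|G\|^3/Q\ll Q^{(7+3\eps)/2},\qquad |n(G)|\ll Q^{7+3\eps}.
\]
Take $Q$ to be a small constant times $X^{1/(7+3\eps)}$, so that $|n(G)|\le X$. Lemma \ref{collision} gives $\#B_{\p}(X)\gg X^{3/(7+3\eps)-\eps}$, and $\eps$ is arbitrary.
\end{proof}

\section{Proof of Lemma \ref{twoadic}}\label{sec2}

For a finite extension $F/\Q_2$ and $\alpha\in F^\times$, the Hilbert symbols $(\alpha,-1)_F$ and $(N_{F/\Q_2}\alpha,-1)_{\Q_2}$ are equal, by local class field theory \cite{Serre}. So $n\in\Z_2$ is $2$-admissible if and only if $f(n)\in\cS$ for every monic irreducible factor $f$ of $\p$ over $\Q_2$. We may translate $x$ by any element of $\Z_2$.

Suppose first that $\p$ is exceptional, say $\p\equiv x^3+3x+2$ or $x^3-x-2\pmod 8$. By Hensel's lemma, $\p=(x-\rho)f(x)$ with $\rho\in2\Z_2$. If $n$ is odd, then $n^3\equiv n$ and $\p(n)\equiv6\pmod8$. If $n$ is even, then
\[
f(n)\equiv f(\rho)=\p'(\rho)\equiv3\pmod4,
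\]
because $f'(\rho)=3\rho+a_2$ is even. Therefore
\begin{equation}\label{obstruction}
\text{no $n\in\Z_2$ has both $\p(n)\in\cS$ and $f(n)\in\cS$,}
\end{equation}
and no $n$ is $2$-admissible.

Now suppose that $\p$ is not exceptional. We distinguish three cases, according to the number of roots of $\p$ in $\Z_2$.

\emph{No root.} One of $\p'(0),\p'(1)$ is odd. By Hensel's lemma, the values of $\p$ on $\Z_2$ cover a whole class modulo $2$. So $\p$ takes the value $1$ or $2$.

\emph{Three roots.} Since $2\in\cS$, a change of variable $x\mapsto\rho+2^jx$ with $j\ge0$ reduces us to the roots $0,\rho_1,\rho_2$, with $\rho_1,\rho_2$ odd. If $\rho_1\equiv\rho_2\pmod4$, take $n\in\{2,4\}$ with $n\equiv\rho_1+1\pmod 4$. Otherwise we may assume $\rho_1\equiv1$ and $\rho_2\equiv3\pmod4$, and we take $n\in\{\rho_1+4,\rho_1+8\}$ with $n-\rho_2\equiv2\pmod8$.

\emph{One root.} We may assume that $\p=xf(x)$, with $f=x^2+sx+t$ irreducible over $\Q_2$. We need $n\in\cS\cap\Z_2$ with $f(n)\in\cS$. If $s$ is odd, then $t$ is odd by Hensel's lemma, and one of $f(2),f(4)$ is $1$ modulo $4$. If $s$ is even, we go through the classes of $(s,t)$ modulo $4$.
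\begin{itemize}
\item For $(0,1)$ and $(2,1)$, take $n=4$.
\item For $(0,0)$ and $(2,2)$, take $n=1$.
\item For $(0,2)$, one of $f(2),f(4)$ is $2$ modulo $8$.
\item For $(2,0)$, apply the case of odd $s$ to $f(2x)/4$.
\item For $(0,3)$, we have $4\mid f(1)$. As $y$ runs over $\Z_2$, the value $f(1+4y)=f(1)+8y(1+s/2+2y)$ runs over $f(1)+8\Z_2$, which contains $4$ or $8$.
\item For $(2,3)$, the choice $n=1$ works unless $(s,t)\equiv(2,3)$ or $(6,7)\pmod8$. In those cases $\p(x+2)\equiv x^3-x-2$ or $\p(x-2)\equiv x^3+3x+2\pmod 8$ respectively, so $\p$ would be exceptional.
\end{itemize}
This proves the lemma. \qed

\section{Proof of Lemma \ref{integral}}

For $\ell\in\cL$, choose $u,v\in K_\ell$ with $u^2+v^2=n_\ell-\theta$. We first arrange that the associated matrix $G$ is non-singular, that is, that $1,u,v$ are linearly independent. For $z\in K_\ell$ with $1+z^2$ invertible, we may replace $(u,v)$ by
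\[
\left(\frac{(1-z^2)u-2zv}{1+z^2},\ \frac{2zu+(1-z^2)v}{1+z^2}\right).
\]
Then $\det G$ is a rational function of the three coordinates of $z$. Over $\overline{\Q}_\ell$ the algebra $K_\ell$ splits, and the displayed pair becomes a triple of points moving independently along the smooth conics $x^2+y^2=n_\ell-\theta_j$, where $\theta_1,\theta_2,\theta_3$ are the roots of $\p$. The determinant vanishes only if these points are collinear. So it is not identically zero, and it is non-zero for some $z\in K_\ell$.

Multiply all these local solutions by one positive integer $\mu$, composed of primes in $\cL$, which clears their denominators. Put $m=\mu^2$. We obtain non-singular matrices $G_\ell$ over $\Z_\ell$ with $w_0(G_\ell)\in\Z_\ell^2$ and $n(G_\ell)=n_\ell$. Write
\[
d=\prod_{\ell\in\cL}\ell^{\ord_\ell\det G_\ell},\qquad \det G_\ell=dr_\ell,\quad r_\ell\in\Z_\ell^\times .
\]
Changing the sign of $v$ if necessary, we may assume that $r_2\equiv1\pmod 4$. The functions $w_0(G)$ and $n(G)$ are continuous at $G_\ell$. So if $M$ is a high enough power of $\prod_{\ell\in\cL}\ell$, then for each $\ell\in\cL$,
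\begin{equation}\label{nearby}
G\equiv G_\ell\pmod{M\Z_\ell}\quad\Longrightarrow\quad w_0(G)\in\Z_\ell^2,\quad n(G)\in n_\ell+\ell^k\Z_\ell .
\end{equation}
Choose $r\in\Z$ with $r\equiv r_\ell\pmod{M\Z_\ell}$ for all $\ell\in\cL$.

The vectors of $\Z^2$ which lie in $\Z_\ell^2G_\ell$ for every $\ell\in\cL$ form a lattice of index $d$. Let $H_0$ be a matrix of determinant $d$ whose rows are a basis of this lattice. Then $G_\ell=\diag(r_\ell,1)s_\ell H_0$ with $s_\ell\in\SL_2(\Z_\ell)$. As $\SL_2(\Z)$ maps onto $\SL_2(\Z/M\Z)$, there is an $s\in\SL_2(\Z)$ with $s\equiv s_\ell\pmod{M\Z_\ell}$ for all $\ell\in\cL$. Put $H=sH_0$.

Now let $q\equiv r\pmod M$ be prime, let $g\in\cG_q$, and put $G=gH$. At the primes of $\cL$ we can apply \eqref{nearby}. At a prime outside $\cL\cup\{q\}$, the numbers $2\det G=2dq$ and $m$ are units, so $w_0(G)$ and $n(G)$ are integral. It remains to consider $q$. By \eqref{congr} we have $w_1=\lambda w_2+qw'$ with $w'\in\Z^2$, and
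\[
h_1-\lambda h_2\equiv|w_2|^2(\lambda^3+a_2\lambda^2+a_1\lambda+a_0)-m\equiv0\pmod q .
\]
So $w_0$ satisfies
\[
2w_0\cdot w'=(h_1-\lambda h_2)/q,\qquad 2w_0\cdot w_2=h_2,
\]
a linear system with integer coefficients and determinant $4d$. Since $q\nmid 2dm$, both $w_0(G)$ and $n(G)$ are integral at $q$. \qed

\section{Proof of Lemma \ref{count}}

We shall identify matrices in $\cG_q$ with paths between two families of about $q$ points, on a modular curve of area about $q^2$. We begin with a general lemma which produces such paths.

Let $\HH$ be the upper half-plane with its hyperbolic metric, and let $D(z,\rho)$ be the closed disc with centre $z$ and radius $\rho$. Its area is $2\pi(\cosh\rho-1)$. Let $\Gamma\subset\SL_2(\Z)$ be a congruence subgroup with $-I\notin\Gamma$. For finite families of points $(z_a)_{a\in\cA}$ and $(z_b)_{b\in\cB}$, put
\[
N(\cA,\cB;t)=\#\{(a,b,\gamma)\in\cA\times\cB\times\Gamma:\ \dist(z_a,\gamma z_b)\le t\}.
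\]

\begin{lem}\label{paths}
Fix $C\geq 1$ and $\eps>0$, and let $q$ be sufficiently large in terms of these. Suppose that $\area(\Gamma\backslash\HH)\le Cq^2$, that $\#\cA,\#\cB\ge q/C$, and that
\begin{equation}\label{spacing}
N(\cA,\cA;t)+N(\cB,\cB;t)\le Cqe^{t/2}\qquad(0\le t\le2\log q+2).
\end{equation}
Then $N(\cA,\cB;(2+\eps)\log q+2)\gg_{C} q^{2+\eps}$.
\end{lem}

The use of a counting bound such as \eqref{spacing} to control small eigenvalues is due to Sarnak and Xue \cite{SX}. Its combination with a spectral gap underlies the optimal lifting theorems of Sarnak and of Golubev and Kamber \cite{GK}. Grimmelt and Merikoski \cite{GM1,GM2} have proved general weighted estimates of this kind and applied them to determinant equations. We include a direct proof of the case we need.

\begin{proof}
Norms and inner products are taken in $L^2(\Gamma\backslash\HH)$. Put $L=\log q$ and $T=(2+\eps)L$. Define
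\[
F_{\cA,\rho}(z)=\#\{(a,\gamma)\in\cA\times\Gamma:\ \dist(z,\gamma z_a)\le\rho\},\qquad F_\cA=F_{\cA,1},
\]
and similarly for $\cB$.

If $z,z'$ are at distance $t$ and have midpoint $z''$, then for all $x\in\HH$,
\[
\cosh\dist(x,z)+\cosh\dist(x,z')=2\cosh(t/2)\cosh\dist(x,z'').
\]
It follows that $D(z,\rho)\cap D(z',\rho)$ lies in a disc about $z''$ of area $O(e^{\rho-t/2})$. The intersection is empty if $t>2\rho$. We unfold, split the distances into unit intervals, and use \eqref{spacing}. For $1\le\rho\le L+1$ this gives
\begin{equation}\label{norm}
\|F_{\cA,\rho}\|_2^2=\sum_{a,a'\in\cA}\sum_{\gamma\in\Gamma}\area\bigl(D(z_a,\rho)\cap D(\gamma z_{a'},\rho)\bigr)\ll\rho\, qe^{\rho}.
\end{equation}

For $t\geq1$, let $A_t$ be the operator which averages a function over circles of radius $t$. Two points of such a circle which subtend an angle $\alpha\in[0,\pi]$ at its centre are at distance $\delta$, where $\sinh(\delta/2)=\sinh t\,\sin(\alpha/2)$. So a unit disc contains a proportion $O(e^{-t})$ of the circle, and pointwise
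\begin{equation}\label{pointwise}
0\le A_tF_\cA\ll e^{-t}F_{\cA,t+1}.
\end{equation}
From \eqref{norm} and \eqref{pointwise} we obtain
\begin{equation}\label{twonorms}
\|F_\cA\|_2^2\ll q,\qquad\|A_LF_\cA\|_2^2\ll L,
\end{equation}
and the same bounds hold for $\cB$. By \eqref{pointwise} and unfolding,
\[
\langle A_TF_\cA,F_\cB\rangle\ll e^{-T}\langle F_{\cA,T+1},F_{\cB}\rangle\ll e^{-T}N(\cA,\cB;T+2).
\]
It therefore suffices to prove that $\langle A_TF_\cA,F_\cB\rangle\gg1$.

We use the spectral decomposition of the Laplacian on $\Gamma\backslash\HH$; see \cite[Chapters 1 and 7]{Iwaniec}. On the part of the spectrum with eigenvalue $s(1-s)$, the operator $A_t$ is multiplication by the spherical function
\[
\Omega_s(t)=\frac1\pi\int_0^\pi(\cosh t+\sinh t\cos\alpha)^{-s}\,d\alpha=\Omega_{1-s}(t).
\]
By Selberg's theorem \cite{Selberg}, every non-zero eigenvalue is at least $3/16$. So, apart from the constants, either $\operatorname{Re}s=1/2$, or $s$ is one of finitely many numbers in $(1/2,3/4]$. The expression in brackets equals $e^{-t}+2\sinh t\cos^2(\alpha/2)$, which gives $\Omega_{1/2}(t)\ll te^{-t/2}$. It also lies in $[e^{-t},e^t]$. Hence, for $t\geq 1$,
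\begin{align*}
|\Omega_s(t)|\le\Omega_{1/2}(t)&\ll te^{-t/2}&&(\operatorname{Re}s=1/2),\\
e^{-(1-s)t}\le\Omega_s(t)\le e^{(s-1/2)t}\Omega_{1/2}(t)&\ll te^{-(1-s)t}&&(1/2<s\le3/4),
\end{align*}
where the lower bound comes from the integral for $\Omega_{1-s}$.

The constants contribute
\[
\frac{\#\cA\cdot\#\cB\cdot(\area D(i,1))^2}{\area(\Gamma\backslash\HH)}\gg1
\]
to $\langle A_TF_\cA,F_\cB\rangle$. By \eqref{twonorms}, the spectrum with $\operatorname{Re}s=1/2$, discrete and continuous, contributes
\[
\ll Te^{-T/2}\|F_\cA\|_2\|F_\cB\|_2\ll Tq^{-\eps/2}.
\]
For $1/2<s\le3/4$ we have $0<\Omega_s(T)\ll Tq^{-\eps/4}\Omega_s(L)^2$. By the Cauchy--Schwarz inequality and \eqref{twonorms}, these eigenvalues contribute
\[
\ll Tq^{-\eps/4}\|A_LF_\cA\|_2\|A_LF_\cB\|_2\ll TLq^{-\eps/4}.
\]
Both error terms tend to zero as $q\to\infty$.
\end{proof}

We turn to Lemma \ref{count}. For a real matrix $g$ of positive determinant,
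\begin{equation}\label{cosh}
\|g\|^2=2\det g\cdot\cosh\dist(i,gi).
\end{equation}
Let $\mathcal M(t)$ be the set of $\delta\in\SL_2(\Z)$ with $\dist(i,\delta i)\le t$. A comparison of areas gives $\#\mathcal M(t)\ll e^t$. By \eqref{cosh}, the entries of such a $\delta$ are $O(e^{t/2})$. In particular,
\begin{equation}\label{classes}
\text{if $t\le2\log q+2$, each class modulo $q$ has $O(1)$ elements in $\mathcal M(t)$.}
\end{equation}

Let $\Gamma(M)$ be the principal congruence subgroup of level $M$. As $q\nmid M$, it maps onto $\SL_2(\F_q)$, and so acts transitively on the non-zero row vectors of $\F_q^2$. Let $\Gamma=\Gamma(M)\cap\Gamma_1(q)$ be the stabiliser of $(0,1)$. It has index $q^2-1$ in $\Gamma(M)$, so $\area(\Gamma\backslash\HH)\ll q^2$. For each non-zero $y\in\F_q^2$, choose $\sigma_y\in\Gamma(M)$ with $(0,1)\sigma_y=y$. Then $\sigma_y^{-1}\Gamma\sigma_{y'}$ consists of the elements of $\Gamma(M)$ which send $y$ to $y'$. Thus, for $z,z'\in\HH$,
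\begin{multline}\label{dictionary}
\#\{\gamma\in\Gamma:\ \dist(\sigma_yz,\gamma\sigma_{y'}z')\le t\}\\
=\#\{\gamma\in\Gamma(M):\ y\gamma=y',\ \dist(z,\gamma z')\le t\}.
\end{multline}

Represent each $\lambda\in\F_q$ by a fixed integer divisible by $M$, and put $E_\lambda=\mat q\lambda01$. Let $\phi(y)=|yH|^2$, a fixed positive definite binary quadratic form. Our two families are
\begin{align*}
\cA&=\{(\lambda,\tau)\in\F_q\times\F_q^\times:\ \tau^2=\p(\lambda)\},& z_{(\lambda,\tau)}&=\sigma_{(0,\tau)}E_\lambda^{-1}i,\\
\cB&=\{y\in\F_q^2:\ \phi(y)=m\},& z_y&=\sigma_yi .
\end{align*}
For large $q$ we have $\#\cA=q+O(\sqrt q)$ by Hasse's theorem, and $\#\cB=q\pm1$. The next two lemmas verify \eqref{spacing}.

\begin{lem}\label{left}
For $0\le t\le2\log q+2$ we have $N(\cA,\cA;t)\ll e^t+q$.
\end{lem}

\begin{proof}
By \eqref{dictionary}, we must count the choices of $(\lambda,\tau),(\lambda',\tau')\in\cA$ and $\gamma\in\Gamma(M)$ with $(0,\tau)\gamma=(0,\tau')$ and $\dist(i,\delta i)\le t$, where $\delta=E_\lambda\gamma E_{\lambda'}^{-1}$. The first condition says that $\gamma=\mat ab{qc}d$ with $a,b,c,d\in\Z$ and $\tau d=\tau'$. Then
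\[
\delta=\begin{pmatrix}a+\lambda c&qb+\lambda d-\lambda'(a+\lambda c)\\c&d-\lambda'c\end{pmatrix}=:\begin{pmatrix}\delta_1&\delta_2\\ \delta_3&\delta_4\end{pmatrix}
\]
is integral, so $\delta\in\mathcal M(t)$. In $\F_q$ we have
\[
\delta_1\lambda'+\delta_2=d\lambda,\qquad\delta_3\lambda'+\delta_4=d\ne0 .
\]
So $\delta$ and $\lambda'$ determine $\lambda$ and $\gamma$, and leave at most two choices for $(\tau,\tau')$. Let $P(x,y)=y^3\p(x/y)$. Since $d^3\p(\lambda)=d^3\tau^2=d\,\p(\lambda')$, the element $\lambda'$ is a root of
\[
\Psi_\delta(x)=P(\delta_1x+\delta_2,\delta_3x+\delta_4)-(\delta_3x+\delta_4)\p(x)\in\F_q[x].
\]
If $\Psi_\delta\ne0$, it has at most four roots. Such $\delta$ contribute $O(e^t)$.

Suppose that $\Psi_\delta=0$. The coefficient of $x^4$ gives $\delta_3=0$ in $\F_q$, so $\delta_1\delta_4=1$. The coefficient of $x^3$ gives $\delta_1^3=\delta_4$, so $\delta_1^4=1$. The coefficient of $x^2$ gives $3\delta_1^2\delta_2=a_2\delta_4(1-\delta_1^2)$, which determines $\delta_2$. Thus $\delta$ lies in one of at most four classes modulo $q$. By \eqref{classes} there are $O(1)$ such $\delta$, and they contribute $O(q)$.
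\end{proof}

\begin{lem}\label{right}
For $0\le t\le2\log q+2$ we have $N(\cB,\cB;t)\ll e^t+qe^{t/2}$.
\end{lem}

\begin{proof}
By \eqref{dictionary}, it suffices to count pairs $\gamma\in\mathcal M(t)$, $y\in\F_q^2$ with $\phi(y\gamma)=\phi(y)=m$. If the form $\phi(y\gamma)-\phi(y)$ is non-zero over $\F_q$, it vanishes on at most two lines through the origin. Each line contains at most two points of $\cB$. Such $\gamma$ contribute $O(e^t)$.

Otherwise $\gamma\Phi\gamma^{\mathsf T}\equiv\Phi\pmod q$, where $\Phi=HH^{\mathsf T}=\mat{\phi_1}{\phi_2}{\phi_2}{\phi_3}$ and $0<\phi_1<q$. Write $\gamma=\mat abcd$. The top left entry of this congruence, and the first row of $\gamma\Phi\equiv\Phi(\gamma^{\mathsf T})^{-1}$, give
\[
\phi(a,b)\equiv\phi_1,\qquad\phi_1(d-a)\equiv2\phi_2b,\qquad\phi_1c\equiv-\phi_3b\pmod q .
\]
So each of the $O(e^{t/2})$ values of $b$ allows at most two classes of $\gamma$ modulo $q$. By \eqref{classes} there are $O(e^{t/2})$ such $\gamma$, and each contributes at most $q+1$.
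\end{proof}

Since $e^t\ll qe^{t/2}$ in this range of $t$, Lemma \ref{paths} applies. By \eqref{dictionary}, it yields $\gg q^{2+\eps}$ choices of $(\lambda,\tau)\in\cA$ and $\gamma\in\Gamma(M)$ with
\[
\phi\bigl((0,\tau)\gamma\bigr)=m\ \text{ in }\F_q,\qquad\dist(i,E_\lambda\gamma i)\le(2+\eps)\log q+2 .
\]
Put $g=E_\lambda\gamma$. Then $\det g=q$, $g\equiv\diag(q,1)\pmod M$ and $g_1\equiv\lambda g_2\pmod q$. Also $g_2=(0,1)\gamma$, so $\phi(g_2)\p(\lambda)=\phi(\tau g_2)=m$ in $\F_q$. Hence $g\in\cG_q$, and $\|g\|^2\ll q^{3+\eps}$ by \eqref{cosh}. Finally, $g_2\not\equiv0\pmod q$, so $g$ determines $\lambda$ and $\gamma$, and determines $\tau$ up to sign. This proves Lemma \ref{count}. \qed

\section{Proof of Lemma \ref{collision}}

Let $E=\Q(\theta,i)$, a totally complex field of degree six. The pair $(u,v)$ is determined by the non-zero algebraic integer $\xi=u+iv$. Write $N_{E/\Q(i)}\xi=S_1+iS_2$ with $S_1,S_2\in\Z$. Taking norms in \eqref{basic} gives
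\begin{equation}\label{transfer}
S_1^2+S_2^2=m^3\p(n).
\end{equation}
So the integer $\p(n)$ is a sum of two rational squares, and hence lies in $\square_2$.

The ideal $(\xi)$ divides $(m(n-\theta))$, which has norm $O(X^6)$. By the divisor bound, there are $O(X^{\eps/2})$ possibilities for $(\xi)$. Every conjugate of $\xi$ is $O(X)$. As the product of the six conjugates is a non-zero integer, each has modulus $\gg X^{-5}$. Two such generators of one ideal therefore differ by a unit whose logarithmic embedding has length $O(\log X)$. The unit group of $E$ has rank two, so there are $O(\log^2X)$ such units. \qed

\section{Proof of Theorem \ref{equiv}}\label{sec6}

Suppose that $\p$ is not exceptional. Apply Lemmas \ref{twoadic} and \ref{integral}, and use Lemma \ref{count} to fix a prime $q\equiv r\pmod M$ and a matrix $g\in\cG_q$. Let $w_1,w_2$ be the rows of $gH$. For $t\in\Z$, the matrix $g(t)=\mat1{Mqt}01g$ is congruent to $g$ modulo $Mq$, and so lies in $\cG_q$. The matrix $G(t)=g(t)H$ has rows $w_1+Mqtw_2$ and $w_2$, and has constant determinant. Thus
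\[
w_0(t)=w_0(G(t)),\qquad R(t)=n(G(t))
\]
are integer-valued polynomials in $t$. By \eqref{system}, with $h_1,h_2$ evaluated at $G(t)$, the vector $w_0(t)$ has degree at most three, and
\begin{equation}\label{leading}
2w_0(t)\cdot w_1=h_1-Mqt\,h_2=(Mq)^3|w_2|^2t^3+(\text{lower terms}).
\end{equation}
So $w_0(t)$ has degree three and $R$ has degree six. Now \eqref{basic} gives (3). Taking norms as in \eqref{transfer}, we obtain integer-valued polynomials $S_1,S_2$ with
\begin{equation}\label{sextic}
S_1(t)^2+S_2(t)^2=m^3\p(R(t)).
\end{equation}
As $m$ is a square, this gives (2).

Suppose next that $\p$ is exceptional. An integer $n$ as in (3) would be $2$-admissible, contrary to Lemma \ref{twoadic}. Assume that $R$ is a substitution, with leading coefficient $c$. Then $\p(R)=\eta\bar\eta$ with $\eta\in\Q_2(i)[t]$. Write $\p=(x-\rho)f(x)$ as in \eqref{obstruction}. The polynomials $R-\rho$ and $f(R)$ are coprime. Let $\zeta$ be the monic factor of $\eta$ which collects, with multiplicity, those roots of $\eta$ at which $f(R)$ vanishes. Then $f(R)=c^2\zeta\bar\zeta$. So $n=R(0)$ has both $\p(n)\in\cS$ and $f(n)\in\cS$, contrary to \eqref{obstruction}. \qed

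\section{Proof of Theorem \ref{quadratic} and Corollary \ref{pure}}

\subsection*{Necessity}
Let $R(t)=c(t-t_0)^2+b$ be a substitution, with $b,c,t_0\in\Q$. Then $\p(cs^2+b)=\eta(s)\bar\eta(s)$ for a cubic $\eta\in\Q(i)[s]$. This sextic has six distinct roots, because $\p(b)\neq0$. Its leading coefficient shows that $c$ is a sum of two rational squares.

Let $\sigma$ satisfy $c\sigma^2+b=\theta$. It has degree at most three over $\Q(i)$, so $\sigma\in\Q(\theta,i)$. As $\sigma^2\in\Q(\theta)$, one of $\sigma$ and $i\sigma$ lies in $\Q(\theta)$. If $\sigma$ did, its minimal polynomial over $\Q$ would be a cubic, irreducible over $\Q(i)$, which divides both $\eta$ and $\bar\eta$. The sextic would then have a repeated root. Hence
\[
b-\theta=cz^2,\qquad z=z_0+z_1\theta+z_2\omega,\quad z_j\in\Q .
\]
We compare coefficients, using \eqref{expand} with $v=0$. The coefficient of $\omega$ gives $2z_0z_2=a_1z_2^2-z_1^2$. Since $z\notin\Q$, we have $z_2\ne0$. Put $x_0=z_1/z_2$. The other two coefficients give $cz_2^2\p(x_0)=1$ and
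\[
4\p(x_0)b=(x_0^2-a_1)^2-8a_0x_0-4a_0a_2=\p'(x_0)^2-4\p(x_0)(2x_0+a_2).
\]
In particular $\p(x_0)\in\cS$. With $n=R(0)\in\Z$ and $y=2t_0/z_2\in\Q$, we obtain
\begin{equation}\label{aux}
y^2+\p'(x_0)^2=4\p(x_0)(n+2x_0+a_2).
\end{equation}

The $2$-adic order of the left side is at most $2\ord_2\p'(x_0)+1$. If $\ord_2x_0=-j<0$, this bound is $1-4j$, while the right side has order at least $3-4j$. So $x_0\in\Z_2$. The right side then has order at least $2+\ord_2\p(x_0)$, and \eqref{tangentcond} follows.

Equation \eqref{aux} expresses $y^2$ as a polynomial in $x_0$ with integer coefficients and leading term $-x_0^4$. Since $-1$ is not a square modulo $3$, this forces $x_0\in\Z_3$, and then $y\in\Z_3$. If $\p\equiv x^3-x\pmod3$, then \eqref{aux} reads $y^2+1\equiv0\pmod3$, which is impossible.

\subsection*{Sufficiency}
We first find an integer $x_1$ such that $\p(x_1)$ is positive and has no prime factor $\ell\equiv3\pmod4$, and such that $\ord_2\p(x_1)<2\ord_2\p'(x_1)$.

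Take $\cL=\{2,3,7,11\}$ and $n_2=x_0$. For odd $\ell\in\cL$, choose $n_\ell$ with $\ell\nmid\p(n_\ell)$; for $\ell=3$ this is possible by hypothesis. These $n_\ell$ are admissible, because a unit in a local field of odd residue characteristic is a sum of two squares. Take $k$ so large that \eqref{tangentcond} holds throughout $x_0+2^k\Z_2$. With these data in Lemma \ref{integral}, construct $R,S_1,S_2$ as in Section \ref{sec6}. Every value $R(t)$ with $t\in\Z$ then has the required properties at the primes of $\cL$.

Let $\ell\ge19$ be a prime with $\ell\equiv3\pmod4$. It does not divide $mMq\det H$, since $q\equiv1\pmod4$. So $w_0(t)$ and $R(t)$ have $\ell$-integral coefficients, and $w_2\not\equiv0\pmod\ell$. The form $|w|^2$ is anisotropic over $\F_\ell$, so \eqref{leading} shows that $R$ has degree six modulo $\ell$. As $\ell>18$, there is a class of $t$ modulo $\ell$ on which $\ell\nmid\p(R(t))$.

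To leave only finitely many $\ell$ to consider, we arrange that $S_1$ and $S_2$ are coprime. Suppose that they share a zero $t_1\in\C$. Number the roots $\theta_1,\theta_2,\theta_3$ of $\p$ so that $R(t_1)=\theta_1$. Put $w_1^*=w_1+Mqt_1w_2$ and
\[
(u(x),v(x))=w_0(t_1)+w_1^*x+w_2(x^2+a_2x).
\]
Then $u(\theta_j)^2+v(\theta_j)^2=m(\theta_1-\theta_j)$ for each $j$, and both products $\prod_j(u(\theta_j)\pm iv(\theta_j))$ vanish. The factors with $j=2,3$ are non-zero, so $u(\theta_1)=v(\theta_1)=0$. Therefore
\[
u(x)^2+v(x)^2=(x-\theta_1)^2\psi(x),\qquad\psi(x)=|w_1^*+(x+a_2+\theta_1)w_2|^2 .
\]
The quadratic $\psi$ has leading coefficient $a=|w_2|^2$ and discriminant $-4(q\det H)^2$. Moreover $\psi(\theta_j)=m/(\theta_1-\theta_j)$ for $j=2,3$. So $\psi$ is the sum of $a(x-\theta_2)(x-\theta_3)$ and a linear polynomial which depends only on $m$ and the $\theta_j$. Its discriminant is thus a polynomial in $a$ with leading term $(\theta_2-\theta_3)^2a^2$. For fixed $q$, this leaves at most six values of $a$. We avoid them by replacing $g$ with $g\mat10{Mqs}1\in\cG_q$ for a large integer $s$. This makes $|w_2|$ as large as we please, because the bottom right entry of $g$ is non-zero.

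We may now write $U_1S_1+U_2S_2=D$, with $U_1,U_2\in\Z[t]$ and $D$ a non-zero integer. If $t\in\Z$ and a prime $\ell\equiv3\pmod4$ divides $\p(R(t))$, then by \eqref{sextic} it divides $S_1(t)$ and $S_2(t)$, and so divides $D$. By the Chinese remainder theorem, some $t$ avoids all these primes. We take $x_1=R(t)$.

We finish with the tangent identity used by Grechuk and Agbanwa \cite[Section 2]{GA}. With $\alpha=\p(x_1)$ and $\beta=\p'(x_1)$, Taylor's formula gives
\[
4\alpha\,\p(x)=\bigl(2\alpha+\beta(x-x_1)\bigr)^2+(x-x_1)^2\bigl(4\alpha(x+2x_1+a_2)-\beta^2\bigr).
\]
There is an integer $y_0$ with $4\alpha\mid y_0^2+\beta^2$. Indeed, we may take $y_0\equiv\beta$ modulo the power of $2$ in $4\alpha$, and $y_0\equiv\beta\sqrt{-1}$ modulo the odd part. Put
\[
R_2(t)=\frac{(y_0+4\alpha t)^2+\beta^2}{4\alpha}-2x_1-a_2\in\Z[t].
\]
The identity writes $4\alpha\,\p(R_2(t))$ as a sum of two squares in $\Z[t]$. Since $4\alpha\in\square_2$, the polynomial $R_2$ is a quadratic substitution. It takes $\gg X^{1/2}$ values up to $X$. \qed

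\begin{proof}[Proof of Corollary \ref{pure}]
The polynomial $\p=x^3+h$ is not exceptional, and it is not $x^3-x$ modulo $3$. Condition \eqref{tangentcond} says that $x_0^3+h\in\cS$ and $\ord_2(x_0^3+h)<4\ord_2x_0$. So $x_0$ must be even, which rules out $h\equiv3\pmod4$ and $h\equiv6\pmod8$. If $h\equiv24\pmod{32}$, the first condition fails when $4\mid x_0$, and the second fails when $x_0\equiv2\pmod4$.

If $R$ is a substitution for $x^3+h$, then $2R$ is one for $x^3+8h$. So for the remaining $h$, it suffices to give a $2$-admissible $x_0$ satisfying \eqref{tangentcond} in the following cases. We use the criterion at the start of Section \ref{sec2}.
\begin{itemize}
\item If $h\equiv2\pmod8$ or $h\equiv4\pmod{16}$, take $x_0=0$. If $h\equiv12\pmod{16}$, take $x_0=2$. If $h\equiv48\pmod{64}$, take $x_0=-2$. In all these cases $\p$ is irreducible over $\Q_2$.
\item If $h\equiv1\pmod4$, then $h=\rho^3$ with $\rho\in1+4\Z_2$. At $x_0=0$ the two factors of $\p$ take the values $\rho$ and $\rho^2$.
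\item If $h\equiv192\pmod{256}$, then $h=(4\rho)^3$ with $\rho\in3+4\Z_2$. At $x_0=8-4\rho$ the two factors take the values $8$ and $16(4-6\rho+3\rho^2)$. Both lie in $\cS$, and $\ord_2\p(x_0)=7<8$.\qedhere
\end{itemize}
\end{proof}

\section{Further Remarks}

The proof of Theorem \ref{main} works for any $\cL$, $n_\ell$ and $k$ in Lemma \ref{integral}. So the bound $X^{3/7-o(1)}$ persists under the conditions $n\equiv n_\ell\pmod{\ell^k}$. This covers many non-monic cubics. Let $f\in\Z[x]$ be an irreducible cubic with leading coefficient $c>0$, and put $\p(x)=c^2f(x/c)$. If $c\Z_\ell$ contains an $\ell$-admissible element for each $\ell\mid2c$, then $f(n)\in\square_2$ for $\gg X^{3/7-o(1)}$ integers $n\le X$.

The exponent $3/7$ comes from the range of Lemma \ref{count}. Suppose that, for some $A>1$ and a positive proportion of the primes $q\equiv r\pmod M$ in each large dyadic interval, the set $\cG_q$ had $\gg q^{A-1}$ elements with $\|g\|^2\ll q^A$. The same argument would then give the exponent $A/(3A-2)$. We have proved this hypothesis for $A>3$. The exponent $1/2$ would need $A=2$, and the bound $X^{1-o(1)}$ would need every $A>1$. For $A<3$, our estimate for the spectrum on $\operatorname{Re}s=1/2$ exceeds the main term, so Selberg's eigenvalue conjecture would not improve the argument.

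\end{document}
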